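# Borel summation of the KPZ to Edwards-Wilkinson crossover scaling functions of the asymmetric XXZ chain

Claude

*Autonomous unpublished manuscript*

An exact integral equation is derived for particle-hole levels of the asymmetric XXZ chain near the stochastic line. It holds at finite size $N$, uniformly in the growth rate $s$ from a large multiple of $N^{-1/2}$ up to 1. Its limit gives the Kardar-Parisi-Zhang (KPZ) to Edwards-Wilkinson crossover scaling function $\mathcal G(u)$, $u=s\sqrt N$, for all sufficiently large $u$. Three terms of the large $u$ expansion of $\mathcal G$ were known. We obtain the expansion to all orders, prove that it diverges, and find the growth of its coefficients including the prefactor. We also prove that the series is Borel summable and that its Borel sum equals $\mathcal G(u)$ exactly.

## I. INTRODUCTION

A growing interface of finite length $N$ relaxes on the time scale $N^{3/2}$ in the KPZ class and on the scale $N^2$ in the Edwards-Wilkinson (EW) class. The single-step model contains both behaviors. Its generator is the $\widetilde\Delta=1$ case of

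$$\mathcal H=\sum_{i=1}^N\Big\{\frac{\widetilde\Delta}{4}(1-\sigma_i^z\sigma_{i+1}^z)-\frac{1+s}{2}\sigma_i^+\sigma_{i+1}^--\frac{1-s}{2}\sigma_i^-\sigma_{i+1}^+\Big\},\tag{1}$$

with periodic boundary conditions. Here $s$ is the growth rate, and the slope $m=N^{-1}\sum_i\sigma_i^z$ is conserved.

Gwa and Spohn [1] found the $N^{-3/2}$ mass gap at $s=1$, $m=0$. Neergaard and den Nijs [2] studied the crossover to $s=0$ numerically. Kim [3] expanded the low lying energies for general $s$ and $m$, assuming analyticity of a phase function. For $\widetilde\Delta=1$ and $m=0$ he obtained

$$E_N\simeq \mathcal G(s\sqrt N)/N^2,\qquad \mathcal G(u)=A_0u+B_0'u^{-2}+B_1'u^{-4}+\cdots,\tag{2}$$

and posed the exact form of $\mathcal G$ as an open problem.

Prolhac later classified the levels at $s=1$ by particle-hole sets [4] and conjectured their asymptotics for fixed $s<1$ [5]. He also obtained a systematic *small* $u$ expansion of $\mathcal G$ from functional equations, with several steps guessed from numerics [6]. For the ground state, integral equations were found by Brunet and Derrida [7] in the continuum and by Prolhac [8] on the lattice. We know of no published work that takes Eq. (2) beyond three terms or determines the nature of the series.

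In this work we construct $\mathcal G$ for large $u$, without an analyticity assumption, and analyze its full expansion $\sum_k\mathcal G_ku^{1-k}$. For $m=0$ we prove that

$$\mathcal G_k=\frac{e^{2\nu_0}}{4\pi^{3/2}}\,2^k\,\Gamma\Big(1+\frac k2\Big)\Big[\sin\frac{\pi k}{2}+O(k^{-1/2})\Big],\tag{3}$$

where $\nu_0$ is an explicit constant of the level. The series therefore diverges for every $u$. Nevertheless, for all sufficiently large $u$,

$$\mathcal G(u)=u\int_0^\infty e^{-t}\,\mathcal B(\sqrt t/u)\,dt,\qquad \mathcal B(\xi)=\sum_{k\ge0}\frac{\mathcal G_k\,\xi^k}{\Gamma(1+k/2)},\tag{4}$$

with $\mathcal B$ continued analytically along the positive axis. The results extend to nonzero slope and to the scaling window around $\widetilde\Delta=1$.

Our integral equation is that of Refs. [7,8] with source terms for particles and holes, a device due to Dorey and Tateo [9]. Its link to the Bethe equations is the Wronskian relation of Refs. [8,10], which we use in the converse direction.

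Section II defines the levels. Section III solves the limiting equation for complex coupling, and Section IV proves that its finite $N$ version gives eigenvalues of $\mathcal H$. Section V computes the exponentially small jump between two continuations of the solution. Section VI deduces Eqs. (3) and (4), and Section VII discusses the scope of the results.

## II. BETHE ANSATZ EQUATION AND LEVELS

Let $n=qN$ be the number of down spins, so that $m=1-2q$, and put $\chi=q(1-q)$. Spin reversal combined with reflection leaves $\mathcal H$ invariant, so we take $q_0\le q\le 1/2$ with $q_0>0$ fixed. For $0\le\alpha<1$ and real $\gamma$, write

$$s=\frac{e^\gamma-\alpha e^{-\gamma}}{e^\gamma+\alpha e^{-\gamma}},\qquad \widetilde\Delta=\frac{1+\alpha}{e^\gamma+\alpha e^{-\gamma}},\qquad \tilde s=\frac{1-\alpha}{e^\gamma+\alpha e^{-\gamma}}.\tag{5}$$

The stochastic line is $\gamma=0$, where $\tilde s=s$.

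We use the coordinate Bethe ansatz [1,3] in the following form. Suppose that $x_1,\dots,x_n$ are distinct, differ from $0,1,1/\alpha$, and satisfy $x_i\ne\alpha x_j$ and

$$z_i^N=-\prod_{j=1}^n\frac{x_i-\alpha x_j}{\alpha x_i-x_j},\qquad z_i=e^\gamma\frac{1-x_i}{1-\alpha x_i}.\tag{6}$$

Then the vector

$$\psi(k_1<\dots<k_n)=\sum_{\pi}\operatorname{sgn}\pi\prod_{i<j}(x_{\pi(j)}-\alpha x_{\pi(i)})\prod_i z_{\pi(i)}^{-k_i}\tag{7}$$

satisfies $\mathcal H^T\psi=E\psi$, with

$$E=-\tilde s\sum_j\Big\{\frac{x_j}{1-x_j}-\frac{\alpha x_j}{1-\alpha x_j}\Big\}.\tag{8}$$

Thus $E$ is an eigenvalue of $\mathcal H$ provided $\psi\ne0$.

Our scaling variables are

$$\varepsilon=\sqrt{\frac{2}{\chi N}},\qquad g=\frac1\varepsilon\log\frac1\alpha,\qquad \tau=\frac{N\gamma}{\varepsilon}.\tag{9}$$

On the stochastic line, $\tau=0$ and $g=\operatorname{artanh}(s)\sqrt{(1-m^2)N/2}$.

Following Ref. [4], take finite sets $\mathbb P,\mathbb H\subset\mathbb Z+\frac12$ of equal size, and let $p=\sum_{\mathbb P}a-\sum_{\mathbb H}a$. For $|\operatorname{Im}\nu|<\pi$ put $\kappa_a=\sqrt{2\pi ia-\nu}$ with $\operatorname{Re}\kappa_a>0$, and define

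$$M_j(\nu)=\int_{\mathbb R}y^j\log(1+e^{\nu-y^2})\frac{dy}{2\pi}-\frac{i}{j+1}\Big[\sum_{\mathbb P}(-i\kappa_a)^{j+1}-\sum_{\mathbb H}(i\kappa_a)^{j+1}\Big].\tag{10}$$

In particular, $M_1=-\pi p$ and

$$M_0=-\frac{\mathrm{Li}_{3/2}(-e^\nu)}{2\sqrt\pi}-\sum_{\mathbb P\sqcup\mathbb H}\kappa_a,\qquad M_2=-\frac{\mathrm{Li}_{5/2}(-e^\nu)}{4\sqrt\pi}+\frac13\sum_{\mathbb P\sqcup\mathbb H}\kappa_a^3.\tag{11}$$

For real $\tau$, a *level* is a triple $(\mathbb P,\mathbb H,\nu_0)$ with

$$|\operatorname{Im}\nu_0|<\pi,\qquad M_0(\nu_0)=\tau,\qquad M_0'(\nu_0)\ne0.\tag{12}$$

There are infinitely many levels. Suppose the multiset $\mathbb P\sqcup\mathbb H$ is nonempty and symmetric under $a\to-a$. On the real axis $M_0$ is then real and runs from $-\infty$ to $\infty$. Moreover $M_0'>0$, because $\operatorname{Re}(1/\kappa_a)>0$. Hence every real $\tau$ has a unique real $\nu_0$.

This covers both excited levels treated in Ref. [3]:

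- the first excited level, $\mathbb P=\{\frac12\}$, $\mathbb H=\{-\frac12\}$;
- the zero momentum level, $\mathbb P=\mathbb H=\{\pm\frac12\}$.

At $\tau=0$, Kim's constants are $y_0=\nu_0/\pi$ and $A_0=-\sqrt2M_2(\nu_0)$. From now on a level is fixed, and constants may depend on it and on $q_0$.

## III. INTEGRAL EQUATION

Fix $R$ large compared with $|\nu_0|$ and the $|\kappa_a(\nu_0)|$, and fix a small $\eta>0$. For $\frac12<|\lambda|<2$ and $\beta=\arg\lambda$ with $|\beta|\le\pi/4-\eta$, consider the contour

$$\Gamma=[-R,R]\cup\{\pm(R+\lambda\rho):\rho\ge0\},$$

oriented from left to right. Let $\Omega$ be the union of $\Gamma$ and the disc $|y|\le R$. We work with continuous functions $f$ on $\Omega$ that are holomorphic in the open disc, with norm $\|f\|=\sup_\Omega|f(y)|/(1+|y|^2)$.

For $(\nu,f)$ in a small ball around $(\nu_0,0)$, set

$$\Phi(y)=\nu-y^2+f(y),\qquad V=\log(1+e^\Phi).\tag{13}$$

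On $[-R,R]$, $e^\Phi$ stays away from $(-\infty,-1]$. On the two tails, $|e^\Phi|\le\frac12e^{-c|y|^2}$. So the principal logarithm defines $V$ on $\Gamma$. By Rouché's theorem, $\Phi(y)=2\pi ia$ has a unique simple root $y_a^\pm$ near $\pm i\kappa_a(\nu_0)$. Define

$$\langle F\rangle=\int_\Gamma FV\frac{dy}{2\pi}-i\sum_{a\in\mathbb P}\int_0^{y_a^-}F\,dy+i\sum_{a\in\mathbb H}\int_0^{y_a^+}F\,dy.\tag{14}$$

This is integration against a complex measure with Gaussian tails. For $F$ of polynomial growth, it is bounded and holomorphic in $(\nu,f)$ on the ball. At $f=0$ it gives $\langle y^j\rangle=M_j(\nu)$.

The kernel is

$$K(y)=\frac1\pi\int_0^\infty\frac{\cos vy-1}{e^{gv}-1}\,dv=-\frac1\pi\sum_{j\ge1}\frac{y^2}{jg\,(j^2g^2+y^2)},\tag{15}$$

where the series defines $K$ for complex $g$. The integral equation and the scaling function $\mu$ are

$$f(y)=-2\pi\langle K(y-\cdot)\rangle,\qquad \langle1\rangle=\tau,\qquad \mu=\langle y^2\rangle.\tag{16}$$

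We solve Eq. (16) for large $|g|$ under the condition

$$|\cos(\arg g-\beta)|\ge\eta.\tag{17}$$

Differences of points of $\Omega$ lie within $2R$ of the line $\lambda\mathbb R$. The poles $\pm ijg$ are at distance at least $\eta j|g|$ from that line. Hence

$$|K(y-y')|\le C|g|^{-3}|y-y'|^2,\qquad y,y'\in\Omega.\tag{18}$$

Since $M_0'(\nu_0)\ne0$, the constraint $\langle1\rangle=\tau$ determines $\nu$ as a holomorphic function of small $f$. The first equation in (16) then reads $f=Tf$. The map $T$ is holomorphic on a ball of fixed radius and is bounded there by $C|g|^{-3}$. By Cauchy's estimate it is a contraction on the ball of half that radius when $|g|$ is large. There is therefore a unique small solution. It is holomorphic in $g$ and obeys

$$\|f\|+|\nu-\nu_0|\le C|g|^{-3}.\tag{19}$$

The value of $\mu$ is locally independent of $\lambda$. To see this, regard $f$ on the tails as a function of $\rho$. The function space then no longer depends on $\lambda$, while $T$, and hence $\mu$, depends on it holomorphically. Changing $|\lambda|$ only reparametrizes the tails. So $\mu$ is constant on radial segments, and hence locally constant.

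For given $g$, the allowed $\beta$ with a given sign of the cosine in Eq. (17) form an interval. We thus obtain two holomorphic functions,

$$\mu^+(g)\ \text{ for }|\arg g|<\tfrac{3\pi}4,\qquad \mu^-(g)\ \text{ for }|\arg(-g)|<\tfrac{3\pi}4.$$

Each is defined and bounded for large $|g|$ in every closed subsector. For $g>0$ we write $\mu=\mu^+$ and may take $\lambda=1$.

## IV. EXACT FORM OF $E_N$

### A. Finite size equation

Let $\varphi(\theta)=(1-q+qe^{i\theta})e^{-iq\theta}$. In Section III with $\lambda=1$, replace $\Gamma$ by $[-\pi/\varepsilon,\pi/\varepsilon]$, and replace $e^{-y^2}$ and $K$ by

$$w_N(y)=\varphi(\varepsilon y)^N,\qquad K_N(y)=\frac\varepsilon\pi\sum_{k\ge1}\frac{\alpha^k}{1-\alpha^k}(\cos k\varepsilon y-1).\tag{20}$$

Both are periodic with period $2\pi/\varepsilon$. Denote the resulting functional by $\langle\cdot\rangle_N$.

For small $\varepsilon y$ we have $N\log\varphi(\varepsilon y)=-y^2+O(\varepsilon|y|^3)$, and for real $\theta$ we have $|\varphi|^2=1-4\chi\sin^2(\theta/2)$. On the real period, therefore,

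$$|w_N|\le e^{-4y^2/\pi^2},\qquad |w_N-e^{-y^2}|\le C\varepsilon|y|^3e^{-4y^2/\pi^2}.\tag{21}$$

The kernel $K_N$ is a Riemann sum of mesh $\varepsilon$ for the integral in Eq. (15). Use $|\cos vy-1|\le\frac12v^2|y|^2e^{v|\operatorname{Im}y|}$, and bound the error of the sum by $\varepsilon$ times the total variation of the integrand. For $|\operatorname{Im}y|\le g/2$ this gives

$$|K_N(y)|\le C|y|^2/g^3,\qquad |K_N(y)-K(y)|\le C\varepsilon|y|^2/g^2.\tag{22}$$

The first bound also holds for complex $\alpha$ with $|\alpha|=e^{-g\varepsilon}$.

The contraction argument thus applies for $N\ge N_0$ and $|\alpha|<e^{-g_0\varepsilon}$, with $N_0$ and $g_0$ large constants. The solution is holomorphic in $\alpha$. For $\alpha\ge0$, the constraint and the map $T$ differ from those of Section III by $O(\varepsilon)$, and so do the solutions. Uniformly for $g_0<g\le\infty$,

$$\langle y^2\rangle_N=\mu(g)+O(\varepsilon).\tag{23}$$

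### B. Construction of the Bethe roots

Fix $N$, $q$ and $\tau$, and take $\alpha\ge0$ small for now. Put $x=-re^{i\varepsilon y}$ with $r=q/(1-q)\le1$, and let $v_k=\varepsilon\langle x^{-k}\rangle_N$. The finite size equation becomes $v_0=N\gamma$ and

$$f=\text{const}-\sum_{k\ne0}\frac{\alpha^{|k|}}{1-\alpha^{|k|}}v_kx^k.\tag{24}$$

Moreover $D\equiv1+e^\Phi=1+B(1-x)^Nx^{-n}e^f$ with a constant $B\ne0$. The images $x_a^\pm$ of $y_a^\pm$ are zeros of $D$. The holes $x_a^+$, $a\in\mathbb H$, lie inside the circle $|x|=r$. The particles $x_a^-$, $a\in\mathbb P$, lie outside it.

On that circle, split $V=V_-+V_0+V_+$ into negative, zero and positive powers of $x$, and set

$$D_-=e^{V_-}\frac{\prod_{\mathbb P}(1-x_a^-/x)}{\prod_{\mathbb H}(1-x_a^+/x)},\qquad D_+=e^{V_+}\frac{\prod_{\mathbb H}(1-x/x_a^+)}{\prod_{\mathbb P}(1-x/x_a^-)}.\tag{25}$$

Direct comparison with Eq. (14) gives $D=e^{v_0}D_-D_+$. It also gives $\log D_\pm=\sum_{k\ge1}v_{\pm k}x^{\pm k}$ for $|x|<re^{-\varepsilon R}$ and $|x|>re^{\varepsilon R}$, respectively. Define

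$$Q(x)=x^n\prod_{j\ge0}D_-(\alpha^{-j}x)\quad(|x|\ge r),\qquad P(x)=\prod_{j\ge0}D_+(\alpha^jx)\quad(|x|\le r).\tag{26}$$

These functions are holomorphic in the stated regions. Their only zeros there are simple, at the particles and at the holes respectively.

By Eq. (24), $\alpha^nQ(x/\alpha)P(\alpha x)$ is a constant times $x^ne^{-f}$. Multiplying it by $D$ gives the Wronskian relation

$$e^{N\gamma}Q(x)P(x)=\alpha^nQ(x/\alpha)P(\alpha x)+C_0(1-x)^N,\qquad C_0\ne0.\tag{27}$$

The right side vanishes at the holes and particles, since $D$ does. At $\alpha=0$, $\alpha^nQ(x/\alpha)$ is read as $x^n$.

We claim that $Q$ is a polynomial. Dividing Eq. (27) by $P$ continues $Q$ inward, one annulus $\alpha^{j+1}r\le|x|\le\alpha^jr$ at a time. No poles arise, because the zeros of $P$ are cancelled. Near the origin $P(\alpha x)/P(x)\to1$. For small $\alpha$, Eq. (27) then gives $|Q(x)|\le\frac12|Q(x/\alpha)|+C$ near the origin, so $Q$ is bounded there. Hence $Q$ is entire. Since $Q\sim x^n$ at infinity, $Q=\prod_{j=1}^n(x-x_j)$.

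The right side of Eq. (27) vanishes at every $x_i$. This fact, and Eq. (27) at $\alpha x_i$, give

$$\alpha^nQ(x_i/\alpha)P(\alpha x_i)=-C_0(1-x_i)^N,\qquad e^{N\gamma}Q(\alpha x_i)P(\alpha x_i)=C_0(1-\alpha x_i)^N.$$

The ratio of these equations is Eq. (6).

It remains to check that $\psi\ne0$. At $\alpha=0$, $Q$ divides $x^n+C_0(1-x)^N$. This polynomial does not vanish at 0 or 1. Its only possible multiple root is $x=-r$, where $D\ne0$. So the $x_j$ are distinct, and

$$\psi(1,\dots,n)=\det\big[(x_i/z_i)^{j-1}\big]\prod_iz_i^{-1}\ne0.$$

The polynomial $Q$ is continuous in $\alpha$ by Eq. (26). Thus all conditions of Section II hold for small $\alpha$, and Eq. (8) is an eigenvalue.

### C. Energy

We have $D_-=\prod_j(x-x_j)/(x-\alpha x_j)$. For large positive $x$, therefore,

$$\sum_j\Big\{\frac{x_j}{x-x_j}-\frac{\alpha x_j}{x-\alpha x_j}\Big\}=-\sum_{k\ge1}kv_{-k}x^{-k}=-\varepsilon\Big\langle\frac{xx'}{(x-x')^2}\Big\rangle_N,$$

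where the functional acts on $x'$. Continue to $x=1$ along the real axis. For $r=1$ the limit is justified because $V=O(|1-x'|^N)$. This yields

$$E_N=-\tilde s\,\varepsilon\,\langle\omega\rangle_N,\qquad \omega=-\frac{x}{(1-x)^2}.\tag{28}$$

With $E_N$ defined by Eq. (28), $\det(\mathcal H-E_N)$ is analytic in $\alpha$ on $[0,e^{-g_0\varepsilon})$ and vanishes for small $\alpha$. It therefore vanishes on the whole interval.

To evaluate Eq. (28), let $L=(\varphi'/\varphi)(\varepsilon y)=-i\,[q+x/(1-x)]$. Then

$$\omega=\chi-imL+L^2.$$

The first term contributes $\varepsilon\langle\chi\rangle_N=\chi N\gamma$.

For the second term, note that $\Phi'V$ is the derivative of the periodic function $-\mathrm{Li}_2(-e^\Phi)$. Only the roots contribute to $\langle\Phi'\rangle_N$, and they give $2\pi p$. Also $\langle f'\rangle_N=0$, because it is a double integral of the odd function $K_N'(y-y')$ against a product of two copies of one measure. Since $\Phi'=N\varepsilon L+f'$,

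$$\varepsilon\langle L\rangle_N=2\pi p/N.\tag{29}$$

The same argument applied to Eq. (16) gives $\langle y\rangle=-\pi p$ exactly.

For the third term, $L^2=\chi^2\varepsilon^2y^2(1+O(\varepsilon y))$ when $\varepsilon y$ is small. Since $|\varphi'(\theta)|\le\chi|\theta|$, we also have $|L^2V|\le C\varepsilon^2y^2e^{-cy^2}$ on the whole period. Equation (23) now gives $\varepsilon\langle L^2\rangle_N=\chi^2\varepsilon^3(\mu+O(\varepsilon))$. This proves our first result.

**Theorem 1.** *For each level there are $N_0$ and $g_0$ such that, for $N\ge N_0$, $q_0\le q\le\frac12$ and $g_0<g\le\infty$, Eq. (28) is an eigenvalue of $\mathcal H$. Uniformly in this range,*

$$E_N=\tilde s\Big\{-\chi N\gamma+\frac{2\pi imp}{N}-\frac{\sqrt{2(1-m^2)}}{N^{3/2}}\,\mu(g)+O(N^{-2})\Big\}.\tag{30}$$

On the stochastic line, with $u=s\sqrt N$ fixed and sufficiently large, it follows that $N^2(E_N-2\pi ismp/N)$ converges to

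$$\mathcal G(u)=-2g\,\mu(g),\qquad g=u\sqrt{(1-m^2)/2}.\tag{31}$$

## V. STOKES JUMP

The functions $\mu^+$ and $\mu^-$ are both defined near the imaginary axis. We now compute $J=\mu^+-\mu^-$ at $g=ih$ for large $h>0$.

The two solutions, labeled $\pm$, use $\lambda=e^{\pm i\beta}$ with $\beta=1/10$. They share one kernel, which for $|y|\le3h/2$ has the form

$$K(y)=\frac{i}{2\pi}\Big(\frac1{y-h}-\frac1{y+h}\Big)+O(1/h).\tag{32}$$

Let $I=[-\frac34h,\frac34h]$. Equation (16) continues $f^\pm$ holomorphically to the strip of half-width $\frac78h\sin\beta$ around $e^{\pm i\beta}\mathbb R$, and $|f^\pm|\le C(1+|y|^2)/h^3$ there. This strip contains $I$ and the two triangles between $I$ and $\Gamma^\pm$. In those triangles $|e^\Phi|\le\frac12$, so $V^\pm$ is holomorphic.

Deform $\Gamma^\pm$ into $I$, two vertical segments at the ends of $I$, and the remaining tails. On the segments and the tails,

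$$\operatorname{Re}y^2\ge\tfrac9{16}(1-\tan^2\beta)h^2>0.55h^2.$$

For $y\in I$, the poles $y'=y\pm h$ of $K(y-y')$ contribute half residues whenever they lie in $I$. For the solution $+$, the contour passes above the pole on the right and below the pole on the left. For the solution $-$, the sides are reversed. Hence, on $I$ and on the disc $|y|\le R$,

$$f^\pm(y)=-\mathrm{PV}\!\!\int_IK(y-y')V^\pm(y')\,dy'\mp\tfrac12\big[V^\pm(y-h)+V^\pm(y+h)\big]+Z^\pm(y)+O(e^{-0.54h^2}).\tag{33}$$

Here $V^\pm$ is set to zero off $I$, and $Z^\pm$ is the contribution of the roots in Eq. (14). The error bound holds uniformly on the disc. It also holds in $L^2(I)$, since the vertical segments produce at worst logarithmic singularities at $y=\pm h/4$.

Let $\delta$ denote the difference between the two solutions. Write $\delta f=f_0+f_1$, where

$$f_0(y)=-\bar V(y-h)-\bar V(y+h),\qquad \bar V=\tfrac12(V^++V^-).\tag{34}$$

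The function $f_0$ vanishes for $|y|<h/4$.

On $I$ we have $\Phi^\pm=\nu_0-y^2+O(1/h)$. Integrating $dV/d\Phi$ between $\Phi^-$ and $\Phi^+$ gives

$$\delta V=W\,(\delta\nu+f_0+f_1),\qquad W=\frac{1+O(1/h)}{1+e^{y^2-\nu_0}}.$$

For $|y|\ge h/4$, both $W$ and $\bar V$ equal $e^{\nu_0-y^2}(1+O(1/h))$. Since

$$y^2+(y\mp h)^2=\tfrac12h^2+2(y\mp\tfrac12h)^2,$$

the product $Wf_0$ consists of two Gaussian peaks at $\pm h/2$. Its $L^1$ and $L^2$ norms are $O(e^{-h^2/2})$.

For each root $y_a$ in Eq. (14), the condition $\Phi(y_a)=2\pi ia$ gives

$$\delta y_a=(1+o(1))\,\frac{\delta\nu+f_1(y_a)}{2y_a}.$$

To control $f_1$, put

$$\mathcal N=\sup_{|y|\le R}|f_1|+\|e^{-y^2/2}f_1\|_{L^2(I)},\qquad d=\|\delta V\|_{L^1(I)}+\|\delta V\|_{L^2(I)}+\sum_a|\delta y_a|.$$

These quantities satisfy

$$d\le C\big(|\delta\nu|+\mathcal N+e^{-h^2/2}\big),\qquad |\delta\nu|\le C\big(\mathcal N+e^{-h^2/2}\big),\qquad \mathcal N\le Cd/h+Ce^{-0.54h^2}.\tag{35}$$

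The first inequality follows from the formulas for $\delta V$ and $\delta y_a$. The second is the constraint $\delta\langle1\rangle=0$, in which the coefficient of $\delta\nu$ is $M_0'(\nu_0)+o(1)$.

For the third, subtract the two equations (33). The root terms contribute $O(d/h)$. For $|y|\le h/8$ the kernel is $O(1/h)$ on $I$, so the integral contributes $O(d/h)$ as well. For $|y|>h/8$ the weight $e^{-y^2/2}$ is at most $e^{-h^2/128}$. There it suffices that the integral operator is bounded on $L^2(I)$ uniformly in $h$, which follows from Eq. (32) and the boundedness of the Hilbert transform.

For large $h$, Eq. (35) implies that $\mathcal N$, $d$ and $\delta\nu$ are all $O(e^{-h^2/2})$. In $\delta\langle y^2\rangle$, only the term containing $f_0$ is larger than this, because $y^2\simeq h^2/4$ at its peaks. Thus

$$J(ih)=-\frac{e^{2\nu_0}}{\pi}\int y^2e^{-y^2-(y-h)^2}dy\,\big(1+O(h^{-1})\big).$$

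At $g=-ih$, the kernel changes sign and the two contours are exchanged, so the leading term is the same. For real $h\to\pm\infty$ we conclude that

$$J(ih)=-\frac{e^{2\nu_0}}{4\sqrt{2\pi}}\,h^2e^{-h^2/2}\big(1+O(|h|^{-1})\big).\tag{36}$$

## VI. LARGE ARGUMENT EXPANSION

We use two standard results of summability theory [11].

*(Ramis-Sibuya.)* Let finitely many open sectors cover a punctured neighborhood of $g=\infty$. Suppose each carries a bounded holomorphic function, and that the differences on overlaps are $O(e^{-c|g|^2})$. Then there is a single series such that each function $F$ satisfies, on closed subsectors and for all $k$,

$$\Big|F(g)-\sum_{j<k}\mu_jg^{-j}\Big|\le C^{k+1}\,\Gamma(1+k/2)\,|g|^{-k}.\tag{37}$$

*(Borel summation of order 2.)* Suppose Eq. (37) holds in a sector of opening greater than $\pi/2$, bisected by $\arg g=\vartheta$. Then $\hat\mu(\xi)=\sum_k\mu_k\xi^k/\Gamma(1+k/2)$ continues analytically to a sector around $\arg\xi=-\vartheta$, with growth $O(e^{C|\xi|^2})$. For large $g$ on the bisector, $F(g)=\int_0^\infty e^{-t}\hat\mu(\sqrt t/g)\,dt$.

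The jump $J$ is bounded in closed subsectors of $|\arg g\mp\pi/2|<\pi/4$. By Eq. (36) it has Gaussian decay on the central rays. The Phragmén-Lindelöf principle then gives $J=O(e^{-c|g|^2})$ in every closed subsector. Both results therefore apply to $\mu^\pm$, for every direction $\vartheta\ne\pm\pi/2$.

To find the coefficients, take the function equal to $\mu^+$ for $\operatorname{Re}g>0$ and to $\mu^-$ for $\operatorname{Re}g<0$. Subtracting the Cauchy integral of its jump leaves a bounded holomorphic function in $|g|>g_1$, for some large $g_1$. Hence, for $\operatorname{Re}g>0$,

$$\mu^+(g)=\sum_{k\ge0}c_kg^{-k}+\frac1{2\pi}\int_{|h|>g_1}\frac{J(ih)}{g-ih}\,dh,\qquad |c_k|\le C^{k+1}.\tag{38}$$

Expanding the denominator gives, for $k\ge1$,

$$\mu_k=c_k+\frac1{2\pi}\int_{|h|>g_1}J(ih)(ih)^{k-1}dh.$$

Insert Eq. (36) and use $\int_0^\infty h^{k+1}e^{-h^2/2}dh=2^{k/2}\Gamma(1+k/2)$. The two half-lines add for odd $k$ and cancel at leading order for even $k$. For real $g$, the bound $|g-ih|\ge g$ also controls the remainder. We arrive at the main result.

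**Theorem 2.** *For every level, $\mu(g)$ has an asymptotic expansion $\sum_k\mu_kg^{-k}$ in the sector $|\arg g|<3\pi/4$, with the following properties.*

*(a) The series diverges, and*

$$\mu_k=-\frac{e^{2\nu_0}}{2(2\pi)^{3/2}}\,2^{k/2}\,\Gamma\Big(1+\frac k2\Big)\Big[\sin\frac{\pi k}2+O(k^{-1/2})\Big].\tag{39}$$

*(b) Its Borel transform $\hat\mu$ has radius of convergence $1/\sqrt2$. It extends holomorphically to the plane cut along $\pm i[1/\sqrt2,\infty)$, and both points $\pm i/\sqrt2$ are singular.*

*(c) For all sufficiently large $g>0$,*

$$\mu(g)=\int_0^\infty e^{-t}\,\hat\mu(\sqrt t/g)\,dt.\tag{40}$$

*(d) For large $g>0$, truncation before order $k$ leaves an error at most $C\,2^{k/2}\Gamma(1+k/2)g^{-k}$, with $C$ independent of $k$ and $g$. For $k=\lfloor g^2\rfloor$ the error is $O(ge^{-g^2/2})$.*

For the last assertion of (b), Eq. (39) shows that $\hat\mu$ is a nonzero multiple of $\xi/(1+2\xi^2)$ plus $O\big((1-\sqrt2|\xi|)^{-1/2}\big)$ inside the disc of convergence.

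At $m=0$, Eq. (31) gives $\mathcal G_k=-2^{(k+1)/2}\mu_k$. Equations (3) and (4) follow.

The Appendix gives a finite recursion for each $\mu_k$. At $\tau=0$ and $m=0$, its first terms are

$$\mathcal G(u)=-\sqrt2M_2\,u+\sum_{k=1}^4(-1)^k(k+1)2^{k+1}\zeta(2k+1)\frac{S_k}{u^{2k}}+O(u^{-9}),\tag{41}$$

where

$$S_k=\sum_{j=0}^{2k}(-1)^j\binom{2k}{j}M_jM_{2k-j}\Big|_{\nu=\nu_0}.$$

The terms $k=1,2$ can be compared with Eq. (2). For the first excited level, $M_1=-\pi$ and $M_3=-\pi\nu_0$, so

$$B_0'=16\pi^2\zeta(3),\qquad B_1'=(72A_0^2-192\pi^2\nu_0)\,\zeta(5).$$

The first value is Kim's. With his constants $A_0\simeq6.50919$ and $\nu_0/\pi\simeq1.11907$, the second is $-3611.4\,\zeta(5)$, which also matches Ref. [3]. For the zero momentum level we get $B_0'=0$ and $B_1'=72A_0^2\zeta(5)\simeq18472.6\,\zeta(5)$, again in agreement.

## VII. SUMMARY AND DISCUSSION

The single function $\mu$, which depends on $\tau$ and $g$, describes both crossovers studied in Ref. [3]. At fixed $s$ we have $g\to\infty$ and $\mu\to M_2(\nu_0)$, and Eq. (30) reduces to the scaling form in $1-\widetilde\Delta$. At $\tau=0$ and finite $g$, it gives the KPZ to EW crossover. The error estimate in Eq. (30) is uniform between these regimes.

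The series begun in Eq. (2) diverges, but its Borel sum recovers $\mathcal G(u)$ with no exponentially small term left over. At $m=0$, optimal truncation alone is accurate to $O(u^2e^{-u^2/4})$. The divergence comes from pairs of points near $y=\pm ig/2$, whose separation meets the first pole of the kernel. For this reason the growth rate of the coefficients is the same for all levels, and the level enters Eq. (39) at leading order only through $e^{2\nu_0}$.

The results have two limitations. First, they hold above a level-dependent threshold in $u$ that we have not made explicit. Joining them to the small $u$ expansion of Ref. [6] would require excluding singularities at intermediate $u$. Second, we construct the eigenvalue attached to each level, but we do not prove that these levels exhaust the bottom of the spectrum. The name "first excited level" follows the identification in Refs. [1,3,4], and no proof above depends on it.

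## APPENDIX: COEFFICIENTS OF THE EXPANSION

Take $g>0$ and $\lambda=1$. Let $\langle\cdot\rangle_0$ be the functional (14) at $f=0$, regarded as a function of $\nu$, so that $\langle y^j\rangle_0=M_j(\nu)$. Put $\Psi=\nu-\nu_0+f$.

Apply Taylor's formula to $V$, and Lagrange inversion in the variable $y^2$ to the roots. This gives

$$\langle F\rangle=\sum_{l=0}^{k}\frac1{l!}\,\partial_\nu^l\langle F\Psi^l\rangle_0\Big|_{\nu_0}+O(\|\Psi\|^{k+1}),\tag{A1}$$

where $\Psi$ is held fixed under $\partial_\nu$. Expanding the kernel (15) gives

$$f(y)=2\sum_{j=1}^k(-1)^{j+1}\frac{\zeta(2j+1)}{g^{2j+1}}\big\langle(y-\cdot)^{2j}\big\rangle+O\Big(\frac{(1+|y|)^{2k+2}}{g^{2k+3}}\Big).\tag{A2}$$

Polynomial growth of the remainder is harmless, because the functionals in Eq. (A1) have Gaussian tails.

Each term of Eq. (A2) carries at least $g^{-3}$, and $M_0'(\nu_0)\ne0$. So Eqs. (A1) and (A2), with $\langle1\rangle=\tau$, determine $\Psi$ and $\mu$ order by order. Every $\mu_k$ is a polynomial in odd zeta values, in $1/M_0'(\nu_0)$, and in the $M_j$ and their derivatives at $\nu_0$.

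Now let $\tau=0$. Since $\langle1\rangle=0$ and $\langle y\rangle=-\pi p$, the $j=1$ term of Eq. (A2) is a constant plus $2by$, with $b=2\pi p\,\zeta(3)/g^3$. Translating $y$ by $b$ removes this term and leaves the form of the others unchanged. The identity

$$\langle y^2\rangle=\langle(y-b)^2\rangle-2\pi pb$$

shows that its entire effect on $\mu$ is $-2\pi pb=2\zeta(3)S_1/g^3$.

In the translated variable, $\Psi=O(g^{-5})$ with a polynomial weight. First order in Eq. (A1) is then accurate to $O(g^{-10})$. Integration by parts in Eq. (10) gives $M_{j+2}'=\frac12(j+1)M_j$. A term $c\,y^j$ in $\Psi$ therefore changes $\mu$ by $\frac12c\,(j+1)M_j$. Constant terms have no effect, because $M_0(\nu_0)=0$.

Insert the terms of degree 4, 6 and 8 from Eq. (A2), and symmetrize each binomial sum. Together with the term already found, this gives

$$\mu=M_2(\nu_0)+\sum_{k=1}^4(-1)^{k+1}(k+1)\,\zeta(2k+1)\,\frac{S_k}{g^{2k+1}}+O(g^{-10}).\tag{A3}$$

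Equation (41) follows from Eq. (31).

---

[1] L.-H. Gwa and H. Spohn, Phys. Rev. A **46**, 844 (1992).

[2] J. Neergaard and M. den Nijs, Phys. Rev. Lett. **74**, 730 (1995).

[3] D. Kim, Phys. Rev. E **52**, 3512 (1995).

[4] S. Prolhac, *Spectrum of the totally asymmetric simple exclusion process on a periodic lattice - first excited states*, arXiv:1404.1315.

[5] S. Prolhac, *Extrapolation methods and Bethe ansatz for the asymmetric exclusion process*, arXiv:1604.08843.

[6] S. Prolhac, *Perturbative solution for the spectral gap of the weakly asymmetric exclusion process*, arXiv:1703.04596.

[7] É. Brunet and B. Derrida, Phys. Rev. E **61**, 6789 (2000).

[8] S. Prolhac, *Tree structures for the current fluctuations in the exclusion process*, arXiv:0911.3618.

[9] P. Dorey and R. Tateo, Nucl. Phys. B **482**, 639 (1996).

[10] G. P. Pronko and Yu. G. Stroganov, J. Phys. A **32**, 2333 (1999).

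[11] W. Balser, *Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations* (Springer, New York, 2000); M. Loday-Richaud, *Divergent Series, Summability and Resurgence II*, Lecture Notes in Mathematics Vol. 2154 (Springer, 2016).
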